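\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[Bernstein--Sato roots for symmetric spaces]{On the Bernstein--Sato roots of the discriminants of symmetric spaces}
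\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the roots of the Bernstein--Sato polynomial of the discriminant on the tangent space of an arbitrary complex symmetric space. They are expressed through the fake degrees of the irreducible parabolic subgroups of the little Weyl group. The formula is deduced from one for Dunkl operators, which holds for every complex reflection group and every parameter. In particular, we obtain the log canonical threshold of the discriminant of symmetric matrices, and show that the roots for the $2\times2\times2\times2$ hyperdeterminant are $-j/24$ with $13\leqslant j\leqslant 35$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be a finite-dimensional complex vector space, and let $\D(V)$ be its algebra of polynomial differential operators. The Bernstein--Sato polynomial of a nonconstant $F\in\C[V]$ is the monic polynomial $b_F(s)$ of least degree such that
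\begin{equation}\label{E:BS}
b_F(s)F^s\in \D(V)[s]\cdot F^{s+1}.
\end{equation}
Denote by $Z(F)$ its set of roots. These are negative rational numbers by Kashiwara \cite{Kas}, and the largest one is $-\lct(F)$, where $\lct(F)$ is the log canonical threshold, see \cite[\S10]{Kol}. Few infinite families are known for which $Z(F)$ can be written down.

The classical examples come from invariant theory. Suppose that a connected reductive group $G$ acts on $V$ with $\C[V]^G=\C[F]$. The operator in \eqref{E:BS} can then be taken to have constant coefficients, and this is the starting point of Sato's theory of $b$-functions, see \cite{Kim} for the computations. Levasseur \cite{Lev} interpreted the roots in this situation as the parameters of a rational Cherednik algebra of rank one.

The natural generalization to several invariants is provided by the polar representations of Dadok and Kac \cite{DK}. Such a representation has a Cartan subspace $\h\subset V$ and a Weyl group $W$, which is a complex reflection group on $\h$, and restriction gives
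$$\C[V]^G\simeq\C[\h]^W.$$
The discriminant of $V$ is the invariant which restricts to the discriminant $\delta$ of $W$. The main examples are the symmetric spaces $V=\mathfrak p$, where $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is the decomposition of a semisimple Lie algebra under an involution. For $(\mathfrak{sl}_n,\mathfrak{so}_n)$ one obtains the discriminant of the characteristic polynomial of a symmetric matrix. For $(\mathfrak{so}_8,\mathfrak{so}_4\oplus\mathfrak{so}_4)$ one obtains the hyperdeterminant of format $2\times2\times2\times2$.

In higher rank, the Bernstein--Sato roots of the discriminant of a Weyl group are known on three spaces. On the quotient $\h/W$, Opdam \cite{Opd} proved the formula
\begin{equation}\label{E:Opd}
\prod_{i}\prod_{j=1}^{d_i-1}\Big(s+\frac12+\frac{j}{d_i}\Big)
\end{equation}
conjectured by Yano and Sekiguchi, where the $d_i$ are the degrees of $W$. On $\h$ itself, $\delta$ is the square of a free hyperplane arrangement, and the roots were found by Bath \cite{Bat}, following Maisonobe \cite{Mai}. On the adjoint representation, Bapat and Walters \cite[\S2]{BW} observed that the polynomial is a shift of the one on $\h$. We also mention the work of Walters \cite{Wal}, who used Cherednik algebras to compute the $b$-function of the space of cyclic pairs.

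For the other symmetric spaces of higher rank, to the best of our knowledge no general formula for the roots has been proved. The polynomial \eqref{E:Opd} divides $b_F(s)$ but accounts only for a part of it. For the hyperdeterminant above it has $7$ distinct roots, whereas we will find $23$.

\subsection{Main result}
The purpose of this paper is to compute $Z(F)$ for all symmetric spaces by one formula. Suppose that $W$ is irreducible of rank $r$, with degrees $d_i$ and codegrees $d_i^*$, and put $D=\deg F$. To an irreducible representation $\tau$ of $W$ with fake degree $R_\tau(q)$ we attach
$$X_\tau(q)=R_\tau(q)\cdot\frac{(1-q^D)\prod_{i=2}^r(1-q^{d_i^*})}{\prod_{i=1}^r(1-q^{d_i})}$$
and a number $c(\tau)$, which depends linearly on the root multiplicities. Then the numbers
$$-\frac{r+j+c(\tau)}{D},\quad\text{where $q^j$ occurs in }X_\tau(q),$$
lie in $Z(F)$. Together with the analogous numbers for the irreducible parabolic subgroups of $W$, they exhaust $Z(F)$. More precisely, we prove the following.
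\begin{enumerate}
\item[(i)] In \S\ref{S:main} we state the formula for the functional equation of $\delta^s$ with respect to Dunkl operators, for any complex reflection group and any parameter, see Theorem \ref{T:main}. It is proved in \S\ref{S:proof}.
\item[(ii)] In \S\ref{S:sym} we transfer it to $V$ by the radial parts map of Bellamy, Levasseur, Nevins and Stafford \cite{BLNS}. This determines $Z(F)$ and $\lct(F)$ for every symmetric space, and $Z(F)$ for the other polar representations whose radial parts map is surjective, see Theorem \ref{T:sym}.
\item[(iii)] We make the answer explicit for symmetric matrices and for the hyperdeterminant, see Theorems \ref{T:mat} and \ref{T:hyp}. For symmetric $n\times n$ matrices, the log canonical threshold is attained at partitions of staircase shape and tends to $1/4$.
\end{enumerate}

The proof studies the module $Q$ over the Cherednik algebra on which $s$ has the desired minimal polynomial. The associated graded of $Q$ is a complete intersection which does not depend on the parameter. Hence the Euler characteristic of the Koszul homology of $Q$ is also independent of the parameter, and it equals $X_\tau(q)$. The parameter enters only through the scalars by which $s$ acts on this homology.

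Our results concern the set of roots. We do not determine their multiplicities, and we comment on this and on other limitations in \S\ref{S:rmk}.

Throughout, we use the following notation:
\begin{enumerate}
\item[--] $\Irr(W)$ is the set of irreducible representations of $W$,
\item[--] $U_j$ is the part of degree $j$ of a graded vector space $U$.
\end{enumerate}

\section{Bernstein--Sato roots for Dunkl operators}\label{S:main}
Let $W\subset\mathrm{GL}(\h)$ be a finite complex reflection group, and put $r=\dim\h$. For a reflecting hyperplane $H$, let $\alpha_H\in\h^*$ be a linear form with kernel $H$. The pointwise stabilizer $W_H$ of $H$ is cyclic, say of order $\ell_H$. For $i\in\Z/\ell_H$, let $\varepsilon_{H,i}\in\C W_H$ be the idempotent of the character by which $W_H$ acts on $\alpha_H^i$. Let $\h_\reg$ be the complement of the reflecting hyperplanes. We fix dual bases $\set{y_a}$ of $\h$ and $\set{x_a}$ of $\h^*$.

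\subsection{The functional equation}
A parameter is a family $k=(k_{H,i})$ of complex numbers with $k_{wH,i}=k_{H,i}$ for all $w\in W$. The Dunkl operators
$$T_y=\partial_y+\sum_H\frac{\alpha_H(y)}{\alpha_H}\sum_{i\in\Z/\ell_H}\ell_Hk_{H,i}\,\varepsilon_{H,i},\quad y\in\h,$$
commute with each other and satisfy $wT_yw^{-1}=T_{wy}$, see \cite{DO}. We write $T_a=T_{y_a}$. The rational Cherednik algebra
$$\HH=\HH_k(W,\h)\subset\D(\h_\reg)\rtimes W$$
is generated by $\C[\h]$, $W$ and the $T_y$. By the PBW theorem \cite[Theorem 1.3]{EG}, multiplication of $\C[\h]$, $\C[T]$ and $\C W$ in any order identifies their tensor product with $\HH$. Moreover $\gr\HH=\C[\h\times\h^*]\rtimes W$ for the filtration by order in the $T_y$. We also grade $\HH$ by
$$\deg\h^*=1,\quad \deg W=0,\quad \deg T_y=-1.$$

Let $E=\sum_ax_a\partial_{y_a}$ be the Euler field. Since $\sum_a\alpha_H(y_a)x_a=\alpha_H$ and $\varepsilon_{H,i}\alpha_H=\alpha_H\varepsilon_{H,i-1}$, one has
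\begin{equation}\label{E:Eu}
\sum_aT_ax_a=E+r+z,\quad\text{where } z=\sum_{H,i}\ell_Hk_{H,i}\,\varepsilon_{H,i-1}.
\end{equation}
In particular $E\in\HH$, and $[E,h]=\deg(h)h$ for homogeneous $h\in\HH$. The element $z$ is central in $\C W$. We denote by $c(\tau)$ the scalar by which it acts on $\tau\in\Irr(W)$.

By a \emph{discriminant} we mean a polynomial
$$f=\prod_H\alpha_H^{\ell_Hm_H}\in\C[\h]^W,$$
where the integers $m_H\geqslant1$ are constant on $W$-orbits. Its degree is denoted by $D$. We write $\delta$ for the discriminant with all $m_H=1$.

The algebra $\HH[s]$ acts on
$$\LL=\C[\h][f^{-1}][s]\cdot f^s,$$
where $W$ fixes the symbol $f^s$. We grade $\LL$ by giving $s$ and $f^s$ degree zero. Then $E$ acts on $\LL_j$ as $Ds+j$. Consider the graded modules
$$M=\HH[s]f^s,\quad M^+=\HH[s]f^{s+1},\quad Q=M/M^+,$$
and the ideal
$$B(W,k,f)=\set{b\in\C[s]:\ b(s)f^s\in M^+}=\mathrm{Ann}_{\C[s]}(Q).$$
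We denote its zero set by $Z(W,k,f)$. Functional equations of this kind were shown to exist in much greater generality in \cite[\S6]{BET}. In our case existence will also come out of the proof.

\subsection{Fake degrees}\label{SS:fake}
Assume in this subsection that $r\geqslant1$ and $\h^W=0$. Let $d_1,\dots,d_r$ be the degrees of $W$. The fake degree $R_\tau(q)$ of $\tau\in\Irr(W)$ is defined by
$$\sum_{j}\dim\mathrm{Hom}_W(\tau,\C[\h]_j)\,q^j=\frac{R_\tau(q)}{\prod_i(1-q^{d_i})}.$$
Let $\beta(\tau)$ be the lowest degree in which $\tau$ occurs in $\C[\h]$.

A polynomial vector field $\theta$ on $\h$ is called logarithmic if $\alpha_H$ divides $\theta(\alpha_H)$ for all $H$. By a theorem of Terao (see \cite[Chapter 6]{OT}), the logarithmic fields form a free $\C[\h]$-module with a basis of homogeneous $W$-invariant fields
$$\theta_i=\sum_a\theta_{ia}\partial_{y_a},\quad 1\leqslant i\leqslant r,$$
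and $\det(\theta_{ia})$ is a nonzero multiple of $\prod_H\alpha_H$. The degrees $d_1^*\leqslant\dots\leqslant d_r^*$ of the operators $\theta_i$ are the codegrees of $W$. The invariant fields of degree zero form the space $\mathrm{End}_W(\h)$. Thus we may take $\theta_1=E$, and for $r\geqslant2$ one has $d_2^*=0$ exactly when $W$ is reducible.

\begin{dfn}\label{D:X}
We set
$$P_W(q)=\frac{(1-q^D)\prod_{i=2}^r(1-q^{d_i^*})}{\prod_{i=1}^r(1-q^{d_i})},\qquad X_\tau(q)=P_W(q)R_\tau(q)=\sum_{j}a_{\tau,j}\,q^j,$$
and
$$\sigma(\tau,j)=-\frac{r+j+c(\tau)}{D},\qquad Z_0(W,k,f)=\set{\sigma(\tau,j):\ a_{\tau,j}\ne0}.$$
\end{dfn}
If $W$ is reducible, then $P_W=0$ and $Z_0(W,k,f)$ is empty.

\subsection{The set $Z(W,k,f)$}
A parabolic subgroup of $W$ is the stabilizer $W'$ of a point $x\in\h$. By Steinberg's theorem it is generated by the $W_H$ with $x\in H$. Let $\h'$ be the $W'$-stable complement of $\h^{W'}$ in $\h$, let $k'$ be the restriction of $k$ to the hyperplanes through $x$, and put
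$$f'=\prod_{H\ni x}\alpha_H^{\ell_Hm_H}.$$
This is a discriminant for the action of $W'$ on $\h'$. We call $W'$ irreducible if $\h'$ is a nonzero irreducible representation of it.

\begin{thm}\label{T:main}
Let $W$ be a complex reflection group, $k$ any parameter and $f$ any discriminant. Then $B(W,k,f)\ne0$, and
\begin{equation}\label{E:main}
Z(W,k,f)=\bigcup_{W'}Z_0(W',k',f'),
\end{equation}
where $W'$ runs over the irreducible parabolic subgroups of $W$.
\end{thm}

In particular, every $X_\tau(q)$ is a polynomial. We look at the two extreme cases.

\begin{eg}
Let $W$ be cyclic of order $\ell$, and let $f=x^\ell$. For the character $\tau$ afforded by $x^{i-1}$ with $1\leqslant i\leqslant\ell$, one has $X_\tau=q^{i-1}$ and $c(\tau)=\ell k_i$. The roots are thus $-i/\ell-k_i$. This agrees with the identity
$$T^\ell f^{s+1}=\prod_{i=1}^\ell(\ell s+i+\ell k_i)\cdot f^s,$$
which underlies the rank one theory in \cite{Lev}.
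\end{eg}

\begin{eg}
Let $W$ be real and irreducible with $N$ reflections, and take $k=0$ and $f=\delta$. Each $X_\tau$ has degree at most $3N-2r$, and
$$\sum_\tau\dim(\tau)X_\tau(q)=\frac{1-q^{2N}}{1-q}\prod_{i=2}^r\frac{1-q^{d_i^*}}{1-q}$$
has positive coefficients in all degrees from $0$ to $3N-2r$. Hence
$$Z_0(W,0,\delta)=\set{-(r+j)/2N:\ 0\leqslant j\leqslant3N-2r},$$
and \eqref{E:main} becomes Bath's formula \cite[Theorem 1.4]{Bat} for the arrangement $\delta$.
\end{eg}

\section{The module $Q$}\label{S:proof}
In this section we prove Theorem \ref{T:main}. We first treat the points of $\h$ other than the origin by induction. The contribution of the origin is then read off from the Koszul homology of $Q$.

\subsection{Passage to parabolic subgroups}
Write $J=\C[\h]^W$. For $x\in\h$, consider the ideal
$$B_x(W,k,f)=\set{b\in\C[s]:\ g\,b(s)f^s\in M^+\text{ for some }g\in J\text{ with }g(x)\ne0}.$$
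It contains $B(W,k,f)$. The following lemma is a concrete form of the completion argument of Bezrukavnikov and Etingof \cite{BE}.

\begin{lm}\label{L:loc}
If $W'$ is the stabilizer of $x$, then $B_x(W,k,f)=B(W',k',f')$.
\end{lm}
\begin{proof}
Let $\hat J$ be the completion of $J$ at the image of $x$. Then
$$\hat O:=\hat J\otimes_J\C[\h]=\prod_{v\in Wx}\hat O_v,\qquad \hat\LL:=\hat J\otimes_J\LL=\bigoplus_{v\in Wx}\LL^v,$$
where $\hat O_v$ is the completed local ring of $\h$ at $v$ and $\LL^v=\hat O_v[f^{-1}][s]f^s$. The Dunkl operators act on $\hat\LL$ by their defining formula. By faithful flatness, $b\in B_x(W,k,f)$ if and only if $b(s)f^s$ lies in $\hat M^+:=\hat J\otimes_JM^+$.

For $g\in\hat J$ one has $[T_y,g]=\partial_yg\in\hat O$. Therefore $\hat M^+$ is the smallest subspace of $\hat\LL$ which contains $f^{s+1}$ and is stable under $\hat O$, $s$, $W$ and the $T_y$.

Let $U\subset\hat\LL$ be any subspace stable under $\hat O$, $s$ and $W$. It is determined by its component $U^x\subset\LL^x$, which may be any subspace stable under $\hat O_x$, $s$ and $W'$. Denote by $T_y'$ the Dunkl operators for the action of $W'$ on $\h$. For $m\in U^x$ we have
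$$T_ym-T_y'm=\sum_{H\not\ni x}\frac{\alpha_H(y)}{\alpha_H}\sum_i\ell_Hk_{H,i}\,\varepsilon_{H,i}m.$$
If $x\notin H$, then $\varepsilon_{H,i}m$ is supported on $W_Hx$, where $\alpha_H$ is a unit. So the right hand side lies in $U$. It follows that $U$ is stable under the $T_y$ if and only if $U^x$ is stable under the $T_y'$. Consequently, $b\in B_x(W,k,f)$ if and only if $b(s)f^s$ lies in the smallest subspace of $\LL^x$ which contains $f^{s+1}$ and is stable under $\hat O_x$, $s$, $W'$ and the $T_y'$.

Now $f=uf'$, where $u$ is a $W'$-invariant unit of $\hat O_x$. The map $gf^s\mapsto gf'^{\,s}$ commutes with $\hat O_x$, $s$ and $W'$. It carries $T_y'$ to $T_y'+s\,\partial_yu/u$, and $f^{s+1}$ to $uf'^{\,s+1}$. Hence the condition just obtained is unchanged if we replace $(W,k,f)$ by $(W',k',f')$ acting on $\h$.

It remains to consider the latter triple. Translation by $x$ preserves both $\HH_{k'}(W',\h)$ and $f'$, so we may assume $x=0$. Taking the component of degree zero in the relation $g\,b(s)f'^{\,s}\in\HH_{k'}(W',\h)[s]f'^{\,s+1}$ then removes $g$. Finally, we may replace $\h$ by $\h'$, because
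$$\HH_{k'}(W',\h)=\D(\h^{W'})\otimes\HH_{k'}(W',\h')$$
and $f'$ is constant along $\h^{W'}$.
\end{proof}

In the next two subsections we assume that $r\geqslant1$ and $\h^W=0$.

\subsection{The associated graded of $Q$}
Let $S=\C[\h\times\h^*][s]$, and let $\xi_a\in S$ be the symbol of $T_a$. We grade $S$ by $\deg x_a=1$, $\deg\xi_a=-1$ and $\deg s=0$. Put
$$g_i=\theta_i(f)/f\in\C[\h],\qquad \rho_i=\sum_a\theta_{ia}\xi_a-sg_i\in S.$$
The element $\rho_i$ is $W$-invariant of degree $d_i^*$, and $g_1=D$.

For ordinary differential operators, the next two lemmas belong to the theory of free divisors, see \cite{CN, Nar} and \cite[\S2]{Bat}. We adapt that argument to Dunkl operators.

\begin{lm}\label{L:reg}
The elements $\rho_1,\dots,\rho_r,f$ form a regular sequence in $S$.
\end{lm}
\begin{proof}
These $r+1$ elements are homogeneous for the positive weights $1,1,2$ on $x_a,\xi_a,s$. As $\dim S=2r+1$, it suffices to show that their common zero set has dimension at most $r$.

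Let $(x,\xi,s)$ be a common zero. Then for every logarithmic field $\theta$ one has
\begin{equation}\label{E:zero}
\xi(\theta(x))=s\cdot(\theta f/f)(x).
\end{equation}
Let $Y$ be the intersection of the reflecting hyperplanes through $x$, and put $u=\prod_{H\not\ni x}\alpha_H$. Let $\eta$ be the linear vector field given by a projection of $\h$ with kernel $Y$. Then $\eta(x)=0$, and $\eta(\alpha_H)=\alpha_H$ whenever $x\in H$. The field $u\eta$ is logarithmic, and \eqref{E:zero} for this field reads
$$0=s\,u(x)\sum_{H\ni x}\ell_Hm_H.$$
The sum is nonempty since $f(x)=0$, and so $s=0$. For $y\in Y$ the field $u\partial_y$ is logarithmic too, and \eqref{E:zero} now gives $\xi(y)=0$. Thus the zero set lies in a finite union of subspaces $Y\times Y^\perp\times\set0$, each of dimension $r$.
\end{proof}

Let $\FF_p\LL$ be the space of elements of degree at most $p$ in $s$. We give $M$ and $M^+$ the induced filtrations, and $Q$ the quotient filtration. The operator $T_a$ raises the filtration by at most one, and acts on $\gr\LL=\C[\h][f^{-1}][s]$ as multiplication by $s\,\partial_{y_a}f/f$. In this way $\gr Q$ becomes an $S$-module.

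\begin{lm}\label{L:gr}
One has $\gr Q\simeq S/(\rho_1,\dots,\rho_r,f)$, compatibly with the grading and with the action of $W$.
\end{lm}
\begin{proof}
Let $I=(\rho_1,\dots,\rho_r)$, and let $\varphi:S\to\gr\LL$ be the $\C[\h][s]$-algebra map with $\varphi(\xi_a)=s\,\partial_{y_a}f/f$. Clearly $I\subset\ker\varphi$. The two ideals agree after inverting $f$, since the matrix $(\theta_{ia})$ then becomes invertible. By Lemma \ref{L:reg}, $f$ is not a zero divisor modulo $I$. Hence $\ker\varphi=I$.

Give the $T_a$ and $s$ order one in $\HH[s]$. Let $M^{(p)}\subset\FF_pM$ be the image of $f^s$ under the operators of order at most $p$. As $f^s$ is $W$-invariant, it is enough here to use operators in $\C[\h]\cdot\C[T,s]$, whose symbols lie in $S$. The operators
$$\tilde\rho_i=\sum_a\theta_{ia}T_a-sg_i-\sum_H\ell_Hk_{H,0}\frac{\theta_i(\alpha_H)}{\alpha_H}\in\HH[s]$$
kill $f^s$ and have symbols $\rho_i$.

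Suppose that $A\in\C[\h]\cdot\C[T,s]$ has order $p$ and that $Af^s\in\FF_{p-1}\LL$. Then the symbol of $A$ lies in $\ker\varphi=I$. So there are operators $A_i$ such that $A-\sum_iA_i\tilde\rho_i$ has order less than $p$, whence $Af^s\in M^{(p-1)}$. It follows by descending induction that $M^{(p)}=\FF_pM$ for all $p$. Therefore $\gr M=\varphi(S)\simeq S/I$.

The bijection $t:g(s)f^s\mapsto g(s+1)f\cdot f^s$ of $\LL$ commutes with $\HH$ and maps $M$ onto $M^+$. It preserves the degree in $s$, and induces multiplication by $f$ on $\gr\LL$. Thus $\gr M^+=f\cdot\gr M$, and the lemma follows.
\end{proof}

\subsection{Koszul homology}
For a graded $\HH[s]$-module $U$, consider the Koszul complex $\bigwedge^\bullet\h\otimes U$ of the commuting operators $T_y$. We give $\h$ degree $-1$ and let $W$ act diagonally. The homology groups $\Kos_i(U)$ are then graded $W$-modules with a commuting action of $s$. We write $\Kos_i(U)_{\tau,j}$ for the $\tau$-isotypic part in degree $j$.

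\begin{lm}\label{L:chi}
The multiplicity $n_i(\tau,j)$ of $\tau$ in $\Kos_i(Q)_j$ is finite, and
$$\sum_i(-1)^in_i(\tau,j)=a_{\tau,j}.$$
\end{lm}
\begin{proof}
Filter the Koszul complex by the subspaces $\bigwedge^i\h\otimes\FF_{p-i}Q$. This filtration is exhaustive and bounded below, and it respects the grading and the action of $W$. By Lemma \ref{L:gr}, the first page of the spectral sequence is
$$\mathrm{Tor}^S_\bullet\big(S/(\xi_1,\dots,\xi_r),\ S/(\rho_1,\dots,\rho_r,f)\big).$$
By Lemma \ref{L:reg}, this is the Koszul homology of the sequence
$$(-Ds,\ -sg_2,\ \dots,\ -sg_r,\ f)$$
on $\C[\h][s]$. Here $s,f$ is a regular sequence, and the remaining terms are multiples of $s$. So the first page is
$$\C[\h]/(f)\otimes\textstyle\bigwedge(\zeta_2,\dots,\zeta_r),$$
where $\zeta_i$ is $W$-invariant, of homological degree one and of degree $d_i^*$. It is finite-dimensional in each degree, and the generating series of the Euler characteristics of its $\tau$-multiplicities is $X_\tau(q)$. The Euler characteristic does not change on passing to the limit of the spectral sequence.
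\end{proof}

The next lemma is a version of the Euler homotopy for the deformed de Rham complex of Dunkl and Opdam \cite{DO}.

\begin{lm}\label{L:scal}
The element $s$ acts on $\Kos_i(Q)_{\tau,j}$ by the scalar $\sigma(\tau,j)$.
\end{lm}
\begin{proof}
Since $\HH$ is a free left $\C[T]$-module, the Koszul complex $C_\bullet=\bigwedge^\bullet\h\otimes\HH$ is a graded free resolution of the right module $\HH/\sum_aT_a\HH$. The group $W$ acts on $C_\bullet$ by $w(\lambda\otimes h)=w\lambda\otimes wh$, commuting with the differential and with the right action of $\HH$.

On any graded right $\HH$-module, the formula
$$\omega(m)=mE+\deg(m)\,m$$
defines an $\HH$-linear endomorphism, because $[E,h]=\deg(h)h$. Thus $\omega+r+z$ is a chain endomorphism of $C_\bullet$, where $z$ acts through the above action of $W$. On $\HH/\sum_aT_a\HH$ it sends the generator $1$ to $E+r+z$, which is zero there by \eqref{E:Eu}. Hence $\omega+r+z$ is null-homotopic.

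Now $C_\bullet\otimes_\HH Q$ is the Koszul complex of $Q$. Since $E$ acts on $Q_m$ as $Ds+m$, the endomorphism $\omega$ induces $Ds+j$ on the part of total degree $j$. It follows that $Ds+j+r+c(\tau)$ kills $\Kos_i(Q)_{\tau,j}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
By Lemma \ref{L:loc} with $x=0$, we may assume $\h^W=0$. We use induction on $r$. If $r=0$, then $f=1$ and both sides of \eqref{E:main} are empty. So let $r\geqslant1$.

The stabilizers of the points $x\ne0$ are the proper parabolic subgroups $W'$, and they have smaller rank. Let $b'(s)$ generate the intersection of the finitely many ideals $B(W',k',f')$. By induction $b'\ne0$, and its zero set $Z'$ is the union in \eqref{E:main} taken over $W'\ne W$. Since $Z_0(W,k,f)$ is empty for reducible $W$, it suffices to show that $B(W,k,f)\ne0$ and
\begin{equation}\label{E:ind}
Z(W,k,f)=Z'\cup Z_0(W,k,f).
\end{equation}

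Let $v\in Q_0$ be the class of $b'(s)f^s$. By Lemma \ref{L:loc}, the annihilator of $v$ in $J$ has no zero outside the origin. So $v$ is killed by all monomials in the $x_a$ of some degree $n$. By the PBW theorem,
$$Q':=b'(s)Q=\C[T,s]\cdot\C[\h]\cdot v$$
is then zero in degrees $\geqslant n$. Put $p_j(s)=\prod_\tau(s-\sigma(\tau,j))$. It follows from \eqref{E:Eu} that
$$p_j(s)\,Q_j'\subset\sum_aT_a\,Q_{j+1}'.$$
Hence $p_0p_1\cdots p_{n-1}$ kills $v$, and $B(W,k,f)\ne0$.

We next prove the inclusion $\supset$ in \eqref{E:ind}. Lemma \ref{L:loc} gives $Z'\subset Z(W,k,f)$. If $a_{\tau,j}\ne0$, then $\Kos_i(Q)_{\tau,j}\ne0$ for some $i$ by Lemma \ref{L:chi}. This space is killed by $B(W,k,f)$, and so $\sigma(\tau,j)\in Z(W,k,f)$ by Lemma \ref{L:scal}.

For the opposite inclusion, decompose $Q$ into generalized eigenspaces of $s$:
$$Q=\bigoplus_{s_0\in Z(W,k,f)}Q(s_0).$$
The summands are nonzero graded $\HH[s]$-modules. Suppose $s_0\notin Z'$. Then $b'(s)$ is invertible on $Q(s_0)$, so that $Q(s_0)\subset Q'$. Thus $Q(s_0)$ has a highest nonzero degree $j$. Since $\bigwedge^i\h$ has degree $-i$, we obtain
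$$\Kos_0(Q(s_0))_j=Q(s_0)_j\ne0,\qquad \Kos_i(Q(s_0))_j=0\ \text{ for }i>0.$$
Choose $\tau$ occurring in $Q(s_0)_j$. Lemma \ref{L:scal} shows that $s_0=\sigma(\tau,j)$. It also shows that the other summands of $Q$ contribute nothing to $\Kos_\bullet(Q)_{\tau,j}$. By Lemma \ref{L:chi}, $a_{\tau,j}$ is therefore the multiplicity of $\tau$ in $Q(s_0)_j$, which is positive. Hence $s_0\in Z_0(W,k,f)$, and this proves \eqref{E:ind}. \qed

\section{Symmetric spaces}\label{S:sym}
Let $V$ be a polar representation of a connected reductive group $G$, with Cartan subspace $\h$ and Weyl group $W\ne1$. Throughout this section, $F\in\C[V]^G$ is an invariant whose restriction $f$ to $\h$ is a discriminant in the sense of \S\ref{S:main}.

\subsection{Radial parts}
Every $A\in\D(V)^G$ acts on $\C[V]^G\simeq\C[\h]^W$. This defines the radial parts map
$$\rad:\D(V)^G\longrightarrow\D(\h_\reg)^W.$$
Let $e\in\C W$ be the trivial idempotent. The spherical algebra $\mathsf A_k=e\HH_k(W,\h)e$ is also a subalgebra of $\D(\h_\reg)^W$, through its action on invariant functions.

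Suppose that $V=\mathfrak p$ is a symmetric space, with $G$ the connected group with Lie algebra $\mathfrak k$. Then $W$ is the Weyl group of the restricted root system and all $\ell_H$ equal $2$. Let $\mu_H$ be the sum of the multiplicities of the positive restricted roots which vanish on $H$, and put
\begin{equation}\label{E:k}
k_{H,0}=0,\qquad k_{H,1}=\mu_H/2.
\end{equation}
If $w_H$ denotes the reflection in $H$ and $\chi_\tau$ the character of $\tau$, then \eqref{E:Eu} gives
\begin{equation}\label{E:c}
c(\tau)=\sum_H\frac{\mu_H}{2}\Big(1+\frac{\chi_\tau(w_H)}{\chi_\tau(1)}\Big).
\end{equation}

\begin{thm}[{\cite[\S1 and \S8]{BLNS}}]\label{T:BLNS}
For every polar representation there is a parameter $k$ such that the image of $\rad$ is contained in $\mathsf A_k$. The image equals $\mathsf A_k$ in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ is a symmetric space, in which case $k$ is given by \eqref{E:k},
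\item[(b)] $\mathsf A_k$ is simple,
\item[(c)] $W$ is a Weyl group with no factor of type $E$ or $F$,
\item[(d)] $W$ has rank one.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:sym}
Let $V$ be a polar representation, and let $k$ be as in Theorem \ref{T:BLNS}. Then
$$Z(F)\supset\bigcup_{W'}Z_0(W',k',f'),$$
where $W'$ runs over the irreducible parabolic subgroups of $W$. Equality holds whenever the image of $\rad$ is $\mathsf A_k$. In particular, equality holds for every symmetric space, and in that case
\begin{equation}\label{E:lct}
\lct(F)=\min_{W'}\ \min_{\tau\in\Irr(W')}\frac{\dim\h'+\beta(\tau)+c(\tau)}{\deg f'},
\end{equation}
with $\beta(\tau)$ and $c(\tau)$ computed for $W'$.
\end{thm}
\begin{proof}
Let $b\in\C[s]$. By averaging over $G$, the polynomial $b_F$ divides $b$ if and only if $b(s)F^s=A(s)F^{s+1}$ for some $A(s)\in\D(V)^G[s]$. This identity is equivalent to its specializations at $s=0,1,2,\dots$. These are identities between invariant polynomials, so they can be tested on $\h$. Hence the condition is equivalent to
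$$b(s)f^s\in\rad(\D(V)^G)[s]\cdot f^{s+1}.$$
Similarly, by averaging over $W$, one has $b\in B(W,k,f)$ if and only if $b(s)f^s\in\mathsf A_k[s]f^{s+1}$. Thus $b_F$ lies in $B(W,k,f)$, and it generates this ideal if the image of $\rad$ is $\mathsf A_k$. We now apply Theorem \ref{T:main}.

For irreducible $W'$ one has $P_{W'}(0)=1$, so the lowest exponent in $X_\tau(q)$ is $\beta(\tau)$. This gives the largest root, and hence \eqref{E:lct}.
\end{proof}

\subsection{Equal multiplicities}
Let $V$ be a symmetric space for which all $\mu_H$ are equal to $\mu$, and take $f=\delta$. The split symmetric spaces are of this kind, with $\mu=1$. For an irreducible parabolic subgroup $W'$ with $N$ reflections and $\tau\in\Irr(W')$, put
$$\gamma(\tau)=\sum_H\frac{\chi_\tau(w_H)}{\chi_\tau(1)},$$
the sum being over the hyperplanes of $W'$. Writing $r$ for the rank of $W'$, we have $D=2N$, $d_i^*=d_i-2$ and $c(\tau)=\mu(N+\gamma(\tau))/2$. We will use the standard identities (see \cite[\S5.3]{GP})
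\begin{equation}\label{E:fake}
R_{\tau\otimes\sgn}(q)=q^NR_\tau(q^{-1}),\qquad \frac{R_\tau'(1)}{R_\tau(1)}=\frac{N-\gamma(\tau)}2.
\end{equation}

\begin{cor}\label{C:split}
The set $Z(F)$ is stable under $s\mapsto-s-(3+\mu)/2$. If $\mu=1$, then $Z(F)$ consists of the numbers
$$-1-\frac{u}{2N},\quad\text{where $q^u$ occurs in }\tilde X_\tau(q):=q^{\,r-(3N-\gamma(\tau))/2}X_\tau(q)$$
for some irreducible parabolic subgroup $W'$ and some $\tau\in\Irr(W')$. In this case $Z(F)\subset(-2,0)$.
\end{cor}
\begin{proof}
Definition \ref{D:X} gives $P_{W'}(q)=q^{2N-2r}P_{W'}(q^{-1})$. Together with \eqref{E:fake}, this yields $a_{\tau,j}=a_{\tau\otimes\sgn,\,3N-2r-j}$. Since $\gamma(\tau\otimes\sgn)=-\gamma(\tau)$, we have
$$\sigma(\tau,j)+\sigma(\tau\otimes\sgn,\,3N-2r-j)=-(3+\mu)/2.$$
This proves the symmetry. The second assertion is Theorem \ref{T:sym} after the substitution $u=j+r-(3N-\gamma(\tau))/2$. The last one follows from the symmetry, since all roots are negative.
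\end{proof}

\begin{rmk}\label{R:cen}
Suppose that $R_\tau$ is palindromic. Its center is then $(N-\gamma(\tau))/2$ by \eqref{E:fake}, while the center of $P_{W'}$ is $N-r$. So $\tilde X_\tau$ is the multiple of $X_\tau$ by a power of $q^{1/2}$ which is invariant under $q\mapsto q^{-1}$. This applies to both examples below.
\end{rmk}

\subsection{Symmetric matrices}
Let $F_n$ be the discriminant of the characteristic polynomial on the space of complex symmetric $n\times n$ matrices, $n\geqslant2$. It is unchanged by adding a scalar matrix. So we may restrict it to the matrices of trace zero, which form the split symmetric space of $(\mathfrak{sl}_n,\mathfrak{so}_n)$. Here $W=S_n$ and $f=\delta$, and the irreducible parabolic subgroups are conjugate to the $S_m$ with $2\leqslant m\leqslant n$.

For a partition $\lambda$ of $m$ with transpose $\lambda^t$, put $\mathrm n(\lambda)=\sum_i(i-1)\lambda_i$. The corresponding representation of $S_m$ satisfies (see \cite[\S11.4]{Car} and \cite[\S5.4]{GP})
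$$R_\lambda(q)=q^{\mathrm n(\lambda)}\frac{\prod_{i=1}^m(1-q^i)}{\prod_{h}(1-q^h)},\qquad \gamma(\lambda)=\mathrm n(\lambda^t)-\mathrm n(\lambda),$$
where $h$ runs over the hook lengths of $\lambda$. The degrees of $S_m$ are $2,\dots,m$, so that
$$P_{S_m}(q)=\frac{(1-q)(1-q^{m(m-1)})}{(1-q^{m-1})(1-q^m)}.$$

\begin{thm}\label{T:mat}
The roots of $b_{F_n}(s)$ are the numbers $-1-u/m(m-1)$, where $2\leqslant m\leqslant n$ and $q^u$ occurs in $\tilde X_\lambda(q)$ for some partition $\lambda$ of $m$. If $t$ is the largest integer with $t(t+1)/2\leqslant n$, then
$$\lct(F_n)=\frac14+\frac1n+\frac{tn-\binom{t+2}{3}}{2n(n-1)}.$$
In particular, $\lct(F_n)\to1/4$ as $n\to\infty$.
\end{thm}
\begin{proof}
The first assertion is Corollary \ref{C:split}. Since $\beta(\lambda)=\mathrm n(\lambda)$, the term of \eqref{E:lct} attached to a partition $\lambda$ of $m$ is
\begin{equation}\label{E:term}
\frac14+\frac1m+\frac{\mathrm n(\lambda)+\mathrm n(\lambda^t)}{2m(m-1)}.
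\end{equation}
Index the boxes of $\lambda$ by pairs $(i,j)$ with $i,j\geqslant0$. The numerator in \eqref{E:term} is the sum of $i+j$ over these boxes. It is minimized by filling the antidiagonals in order, and this does produce a partition. If $t$ is maximal with $t(t+1)/2\leqslant m$, then the minimum is
$$\nu(m)=tm-\sum_{d=0}^{t-1}(t-d)(d+1)=tm-\binom{t+2}{3},$$
and $\nu(m+1)=\nu(m)+t$. Using $m\geqslant t(t+1)/2$, we get
$$2\nu(m)-t(m-1)\geqslant\frac{t(t-1)(t-2)}6\geqslant0.$$
This says that $\nu(m+1)/m(m+1)\leqslant\nu(m)/m(m-1)$. So the minimum of \eqref{E:term} over $\lambda$ decreases with $m$, and the overall minimum is attained at $m=n$.
\end{proof}

Table \ref{Ta:mat} gives the result for small $n$. Each row lists the values of $|s+1|$ for the roots $s$ of $b_{F_n}$ which are not roots of $b_{F_{n-1}}$. Both signs of $s+1$ occur.

\begin{table}[!htbp]
\caption{Discriminants of symmetric matrices}\label{Ta:mat}
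\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$n$ & new values of $|s+1|$ & $\lct(F_n)$\\
\hline
$2$ & $0$ & $1$\\
$3$ & $1/6,\ 1/4$ & $3/4$\\
$4$ & $1/3$ & $2/3$\\
$5$ & $1/10,\ 1/8,\ 1/5,\ 3/10,\ 3/8,\ 2/5$ & $3/5$\\
\hline
\end{tabular}
\end{table}

The case $n=3$ admits an independent check. The symmetric $3\times3$ matrices of trace zero form the $\mathrm{SO}_3$-module of binary quartics, and $F_3$ is their discriminant up to a scalar. Near a fourth power it has the singularity of the discriminant of type $A_3$ on $\h/W$. By \eqref{E:Opd}, the latter has the roots $-3/4$, $-5/6$, $-1$, $-7/6$ and $-5/4$, and these are exactly the roots in the table.

\subsection{The hyperdeterminant}
Let $\mathrm{Det}$ be the hyperdeterminant on $V=(\C^2)^{\otimes4}$, which is an $\mathrm{SL}_2^4$-invariant of degree $24$, see \cite[Chapter 14]{GKZ}. This representation is the split symmetric space of $(\mathfrak{so}_8,\mathfrak{so}_4\oplus\mathfrak{so}_4)$, and $W$ is of type $D_4$. By Luque and Thibon \cite{LT}, the restriction of $\mathrm{Det}$ to a Cartan subspace is a nonzero multiple of
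$$\delta=\prod_{1\leqslant i<j\leqslant4}(x_i^2-x_j^2)^2.$$

\begin{thm}\label{T:hyp}
One has
$$Z(\mathrm{Det})=\set{-j/24:\ j\in\Z,\ 13\leqslant j\leqslant35}.$$
In particular, $\lct(\mathrm{Det})=13/24$.
\end{thm}
\begin{proof}
The degrees of $W$ are $2,4,4,6$ and the codegrees are $0,2,2,4$. Therefore
$$P_W(q)=(1-q^2+q^4)(1+q^{12}).$$
The fake degrees of the thirteen irreducible representations are listed in Table \ref{Ta:D4}, up to the substitution $R_\tau(q)\mapsto q^{12}R_\tau(q^{-1})$, see \cite[\S11.4]{Car}. All of them are palindromic. By Remark \ref{R:cen} we have $\tilde X_\tau(q)=Y_\tau(q)+Y_\tau(q^{-1})$, where $Y_\tau$ is the product of $q^4-q^6+q^8$ with the centered fake degree. These products are given in the last column.

\begin{table}[!htbp]
\caption{The Weyl group of type $D_4$}\label{Ta:D4}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\dim\tau$ & number of $\tau$ & $R_\tau(q)$ & $Y_\tau(q)$\\
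\hline
$1$ & $2$ & $1$ & $q^4-q^6+q^8$\\
$2$ & $1$ & $q^4+q^8$ & $q^2-q^4+2q^6-q^8+q^{10}$\\
$3$ & $6$ & $q^2+q^4+q^6$ & $q^2+q^6+q^{10}$\\
$4$ & $2$ & $q+2q^3+q^5$ & $q^2+q^4+q^8+q^{10}$\\
$6$ & $1$ & $2q^4+2q^6+2q^8$ & $2q^2+2q^6+2q^{10}$\\
$8$ & $1$ & $q^3+3q^5+3q^7+q^9$ & $q+2q^3+q^5+q^7+2q^9+q^{11}$\\
\hline
\end{tabular}
\end{table}

By Corollary \ref{C:split}, the group $W$ itself contributes exactly the roots $-1-u/24$ with $u\in\Z$ and $1\leqslant|u|\leqslant11$. Its proper irreducible parabolic subgroups are of types $A_1$, $A_2$ and $A_3$. By Table \ref{Ta:mat}, they contribute the roots with $|s+1|\in\set{0,1/6,1/4,1/3}$, of which only $s=-1$ is new.
\end{proof}

\section{Some remarks}\label{S:rmk}
Theorem \ref{T:main} does not give the multiplicities of the roots. By Lemma \ref{L:scal}, the action of $s$ on the Koszul homology of $Q$ is semisimple, so this homology does not directly record the nilpotent part of $s$ on $Q$. For $k=0$ in type $A$, the question is closely related to the formula for the Vandermonde determinant conjectured in \cite{BW}. For split symmetric spaces one has to understand, in addition, the extensions between modules attached to distinct pairs $(\tau,j)$ with the same value of $\sigma(\tau,j)$.

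For a polar representation not covered by Theorem \ref{T:BLNS} (a)--(d), we have proved only the inclusion in Theorem \ref{T:sym}. Theorem \ref{T:main} itself has no restriction on $W$ or $k$. Thus equality holds for any polar representation as soon as the image of its radial parts map is known to be $\mathsf A_k$.

Finally, we have assumed that all the exponents $m_H$ are positive. This includes the reduced discriminant $\delta$, and also the Weyl discriminant $\prod_H\alpha_H^{2\mu_H}$ which appears in harmonic analysis on $\mathfrak p$. When $W$ has several orbits of hyperplanes, it does not include the factor of $\delta$ attached to a single orbit. To treat such a factor one would need logarithmic fields which are not $W$-invariant, and the series $P_W(q)$ would have to be replaced by a graded character of $W$.

\end{document}
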